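\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\HOPA}[1]{\ensuremath{#1\text{-}\mathsf{HOPA}}}
\newcommand{\HOCA}[2]{\ensuremath{#1\text{-}\mathsf{HOCA}^{#2}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Ct}{\mathcal{Z}}
\newcommand{\Cz}{\mathcal{Z}{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Shortest Runs and Strict Hierarchies for Higher-Order Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A higher-order counter automaton is a higher-order pushdown automaton whose
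innermost stacks are counters. Heu{\ss}ner and Kartzow determined the complexity
of reachability for this model. Assuming that certain time and space classes
differ, they deduced that its languages interleave strictly with the
higher-order pushdown languages.

We remove the assumption at every level and thereby prove a conjecture of
Slaats. The proof rests on tight bounds for the length of a shortest run to a
given state. At level $k\geq2$ this length is a tower of exponentials of height
$2k-3$ for counters without $0$-test, $2k-2$ for counters with $0$-test, and
$2k-1$ for pushdowns.

We also show that counter automata without any labels or tests form a further
class, strictly above the pushdown languages of level $k-1$ and strictly below
the other counter classes of level $k$. This answers a question of Heu{\ss}ner
and Kartzow.
\end{abstract}

\section{Higher-Order Counters between Two Levels of Pushdowns}

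Maslov's pushdown automata of level $k$ (\HOPA{k}) work on a $k$-fold nested
stack \cite{Maslov}. Engelfriet \cite{Engelfriet} showed that their emptiness
problem is complete for $(k-1)$-fold exponential time, and used the time
hierarchy theorem to separate the levels. Replacing the innermost stacks by
counters gives higher-order counter automata, which may have a $0$-test
(\HOCA{k}{+}) or not (\HOCA{k}{-}). Slaats \cite{Slaats} conjectured that even
with $0$-test they accept fewer languages than \HOPA{k}.

Heu{\ss}ner and Kartzow \cite{HK} proved that control state reachability is
complete for $(k-2)$-fold exponential time on \HOCA{k}{-}, and for $(k-2)$-fold
exponential space on \HOCA{k}{+}. Engelfriet's argument then separates
\HOCA{k}{-}, \HOCA{k}{+} and \HOPA{k}, provided that the three complexity
classes involved are distinct. For $k=2$ this is the hypothesis
$\mathbf{P}\neq\mathbf{PSPACE}\neq\mathbf{EXPTIME}$. They also considered a
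variant that has neither a $0$-test nor labels on the outer levels, and asked
whether it is weaker than \HOCA{k}{-} \cite[Appendix~F]{HK}. We call these
automata \emph{plain} and write \HOCA{k}{\circ}. Our main result
(Theorem~\ref{thm:main}) is that for all $k\geq2$, with no hypothesis,
\begin{multline*}
L(\HOPA{(k-1)})\subsetneq L(\HOCA{k}{\circ})\subsetneq L(\HOCA{k}{-})\\
\subsetneq L(\HOCA{k}{+})\subsetneq L(\HOPA{k}).
\end{multline*}

For the last two steps we measure the length of a witness for reachability
instead of the cost of deciding it. Each level adds one exponential to the cost,
but it adds \emph{two} to the length. This leaves room for \HOCA{k}{+} to have a
tower height of its own. Theorem~\ref{thm:runs} shows that the three heights are
exactly $2k-3$, $2k-2$ and $2k-1$. The first three classes of the chain all have
height $2k-3$. We separate them by bounding the number of letters $b$ in a word
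in terms of its number of letters $a$.

The closest earlier results concern level~2. Duske, Middendorf and Parchmann
\cite{DMP} showed that indexed grammars with a counter as index are weaker than
general indexed grammars, which is the grammar form of Slaats' conjecture for
$k=2$. Mandel, Mascle and Zetzsche \cite{MMZ} recently gave indexed grammars of
polynomial size for a single word of triply exponential length. This matches the
upper bound for finite indexed languages that they trace to Hayashi and Smith.
Theorem~\ref{thm:runs} and Corollary~\ref{cor:finite} extend both bounds to all
levels. We know of no earlier unconditional proof of the last two steps for
$k\geq3$, nor of the second step for any $k$. The strict inclusion of
$L(\HOPA{(k-1)})$ in $L(\HOCA{k}{-})$ is stated in \cite{HK}, with a reference to
the literature for the growth bound behind it. Pumping lemmas such as \cite{KP}
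give bounds of this kind under a finite branching assumption. We prove the bound
that we need for arbitrary nondeterministic automata.

Several of our tools are known. Comparing language classes by shortest words is
the method of the rational index \cite{BCN}, which Damm \cite{Damm} used to show
that the OI-hierarchy is infinite. Describing a stack cell by the set of states
in which it is popped is standard for alternating pushdown systems
\cite{Engelfriet,Walukiewicz}. Our lower bound refines Engelfriet's simulation of
a worktape on a pushdown. Keeping only one branch of a tree in order to lower the
level comes from the work on unboundedness problems \cite{HKO,CPSW}. The only
result that we use without proof is Parikh's theorem.

\section{Formal Model of Counters, Pushdowns and Grammars}

We write $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The level $k$ is always
fixed. The letter $\kappa$ denotes a positive constant that may change from one
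occurrence to the next.

\subsection{Storage Types and Automata}

We use the framework of \cite{Engelfriet,HK}. A \emph{storage type}
$\St=(X,T,F,x_0)$ has a set $X$ of configurations, a finite set $T$ of tests
$X\to\{\mathit{true},\mathit{false}\}$, a finite set $F$ of partial maps $X\to X$
containing $\id$, and an initial configuration $x_0$. A \emph{condition} is a
Boolean combination of tests.

An \emph{$\St$ automaton} has finitely many states, an initial state, a final
state $q_f$, and transitions $(p,\sigma,\theta,f,q)$ with
$\sigma\in\Sigma\cup\{\eps\}$. Such a transition reads $\sigma$ and leads from
$(p,x)$ to $(q,f(x))$, provided that $x$ satisfies the condition $\theta$ and
$f(x)$ is defined. Automata are nondeterministic and one-way. They start with
storage $x_0$ and accept by final state.

\begin{definition}
Let $\Gamma$ be a finite set of labels with $\bot\in\Gamma$. The configurations
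of $\Pd_\Gamma(\St)$ are the nonempty sequences of \emph{cells}
$(\gamma,x)\in\Gamma\times X$, with the top on the right. The initial one is
$(\bot,x_0)$. A test asks for the top label or applies a test of $\St$ to the top
cell. If the top cell is $(\gamma,x)$, then $\stay_f$ replaces it by
$(\gamma,f(x))$, $\push_{\delta,f}$ appends $(\delta,f(x))$, and $\pop$ removes
it. The first two are defined iff $f(x)$ is, and $\pop$ is defined iff there are
at least two cells.
\end{definition}

Put $\Pd=\Pd_{\{\bot,0,1\}}$ and $\Ct=\Pd_{\{\bot\}}$, and let $\one$ be the
storage type with a single configuration. Then $\Pd(\one)$ is an ordinary
pushdown. The type $\Ct(\one)$ is a counter, where $m+1$ cells represent the
value $m$. Adding a test for the value $0$ gives the type $\Cz$. The four classes
of automata are given by the following storage types.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
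\HOCA{k}{\circ}&\HOCA{k}{-}&\HOCA{k}{+}&\HOPA{k}\\[2pt]
\Ct^k(\one)&\Pd^{k-1}(\Ct(\one))&\Pd^{k-1}(\Cz)&\Pd^k(\one)
\end{array}
\]
Slaats' model is $\Ct^{k-1}(\Cz)$, a restriction of \HOCA{k}{+}. All tests of
$\Ct^k(\one)$ are constant, so for this type we delete everything that has a
false condition and omit the conditions.

We write $L(\mathcal C)$ for the languages accepted by a class $\mathcal C$.
Clearly a \HOCA{k}{\circ} is a \HOCA{k}{-}, and a \HOCA{k}{-} is a \HOCA{k}{+}.
The other inclusions are known \cite{Slaats,HK}. Appendix~\ref{app} contains a
proof in the form that we need.

\begin{lemma}\label{lem:incl}
Let $k\geq2$. Every \HOPA{(k-1)} with $n$ states is equivalent to a
\HOCA{k}{\circ} with $O(n)$ states. Every \HOCA{k}{+} is equivalent to a
\HOPA{k}.
\end{lemma}

\subsection{Grammars with Storage}

The following model is essentially that of \cite{EV}.

\begin{definition}
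An \emph{$\St$ grammar} has a finite set $N$ of nonterminals, some of them
initial, and finitely many rules $A\to_\theta\alpha$, where $A\in N$, $\theta$ is
a condition and $\alpha\in(\Sigma\cup(N\times F))^*$. Its \emph{width} is the
maximal length of such an $\alpha$.

A \emph{derivation from $(A,x)$} is a finite ordered tree. Its root is labelled
by $(A,x)$ and by a rule $A\to_\theta\alpha$ such that $x$ satisfies $\theta$.
The root has one child for each symbol of $\alpha$. For a letter, the child is a
leaf with this letter. For $(B,f)$, the value $f(x)$ must be defined and the
child is the root of a derivation from $(B,f(x))$.
\end{definition}

A \emph{derivation of the grammar} is one from $(A,x_0)$ with $A$ initial. The
words read off the leaves of these derivations form its language. We reserve the
word \emph{node} for vertices that carry a rule. The \emph{size} of a derivation
is its number of nodes, and its \emph{height} is the maximal number of nodes on a
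branch. If the width is at most $d\geq2$, then height $H$ implies size at most
$d^H$. We write $|t|_\sigma$ for the number of letters $\sigma$ in $t$.

If a pair $(A,x)$ occurs twice on a branch, we may replace the upper subtree by
the lower one. We call this \emph{shortening}. A $\one$ grammar is a context-free
grammar. The \emph{skeleton} of a $\Ct^j(\one)$ grammar is the context-free
grammar obtained by erasing all operations.

We view an automaton as the grammar with rules $p\to_\theta\sigma\,(q,f)$ and
$q_f\to\eps$. Its derivations are the accepting runs.

\section{Summaries: Removing One Level}\label{sec:summ}

Fix a $\Pd_\Gamma(\St)$ grammar $G$ with nonterminals $N$. We define an $\St$
grammar $G\dn$, the \emph{summary} of $G$. Its nonterminals are the triples
$[A,\gamma,E]$ with $A\in N$, $\gamma\in\Gamma$ and $E\subseteq N$. The set $E$
lists the nonterminals with which the current top cell is popped. The initial
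nonterminals are the $[A,\bot,\emptyset]$ with $A$ initial.

Take a rule $A\to_\theta\alpha$ and a label $\gamma$. Evaluating the label tests
of $\theta$ at $\gamma$ gives a condition $\theta_\gamma$ on $\St$. The summary
contains every rule $[A,\gamma,E]\to_{\theta_\gamma}\alpha'$ that arises as
follows. We keep the letters of $\alpha$, replace the other symbols according to
the table, and let $E$ be the union of the contributions.
\[
\begin{array}{l|l|l}
\text{symbol}&\text{replacement}&\text{contribution}\\\hline
(B,\pop)&\eps&\{B\}\\
(B,\stay_f)&([B,\gamma,E_0],f)&E_0\\
(B,\push_{\delta,f})&([B,\delta,\{C_1,\dots,C_m\}],f)\,
 \prod_{i=1}^m([C_i,\gamma,E_i],\id)&E_1\cup\dots\cup E_m
\end{array}
\]
Here $m\geq0$, the $C_i$ are distinct, and the sets $E_i$ are arbitrary. The
first symbol in the last row gives an \emph{upper child} and the others give its
\emph{continuations}. Here and below, a constructed rule remembers how it was
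obtained from its \emph{underlying rule}.

A \emph{fragment from $(A,\gamma,x)$} is defined like a derivation of $G$ from
$A$ with the one-cell stack $(\gamma,x)$, except that $(B,\pop)$ may be applied
to a one-cell stack. This gives a leaf labelled $B$, called an \emph{exit}.
Fragments without exits are derivations. Cutting each branch where it first
removes a pushed cell shows that the fragments from $(A,\gamma,x)$ are exactly
the trees with an applicable rule at the root and with the following children.
\begin{itemize}
\item A letter gives that letter, and $(B,\pop)$ gives an exit $B$.
\item $(B,\stay_f)$ gives a fragment from $(B,\gamma,f(x))$.
\item $(B,\push_{\delta,f})$ gives a fragment from $(B,\delta,f(x))$, with
$(\gamma,x)$ inserted below all its stacks and with each exit $C$ replaced by
some fragment from $(C,\gamma,x)$.
\end{itemize}

\begin{lemma}[Unfolding]\label{lem:unfold}
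For each derivation $s$ in $G\dn$ from $([A,\gamma,E],x)$ there is a fragment
$U(s)$ from $(A,\gamma,x)$ whose set of exit labels is exactly $E$. Each node of
$U(s)$ is a \emph{copy} of one node of $s$, and the following holds.
\begin{enumerate}
\item Every node of $s$ has a copy, and each copy applies its underlying rule.
\item The nodes on a branch of $U(s)$ are copies of distinct nodes of $s$.
\item Let $v_1,\dots,v_\ell$ be, in order, the nodes at which the path from the
root of $s$ to $v$ moves to an upper child. The stack at each copy of $v$ has
$\ell+1$ cells, which hold the $\St$-configurations of $v_1,\dots,v_\ell,v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $s$. The root of $U(s)$ applies the underlying rule. For a
$\stay$ symbol we take the unfolding of the corresponding child. For a $\push$
symbol, let $s_0$ be the subtree at the upper child and $s_1,\dots,s_m$ those at
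its continuations. We take $U(s_0)$ and replace every exit $C_i$ by a copy of
$U(s_i)$. Each $C_i$ occurs as an exit of $U(s_0)$, which gives the claim on $E$
and item~1. A branch that enters $U(s_0)$ afterwards visits at most one copy of
one $U(s_i)$, which gives item~2. The cell $(\gamma,x)$ is inserted exactly below
the stacks of the unfoldings of upper children, which gives item~3.\qed
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
Let $\pi$ be a branch of a derivation $t$ of $G$. There are a derivation $s$ of
$G\dn$ and an injection from the nodes of $s$ to those of $t$ that sends each
node to one applying its underlying rule, and whose image contains all nodes of
$\pi$.
\end{lemma}
\begin{proof}
We prove this by induction on the size for all fragments $t$ from any
$(A,\gamma,x)$. The derivation $s$ will start in some $([A,\gamma,E],x)$, where
$E$ consists of exit labels of $t$ and contains the label of the exit of $\pi$,
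if $\pi$ ends in one.

Map the root to the root. When we apply the induction hypothesis to a
subfragment, we use the part of $\pi$ inside it if $\pi$ enters it, and any
branch otherwise. This settles $\stay$ symbols, and $\pop$ symbols only
contribute their exit. For a $\push$ symbol, first fold the fragment $t_0$ above
the pushed cell, obtaining a set $\{C_1,\dots,C_m\}$. For each $i$ choose one exit
$C_i$ of $t_0$ and fold the fragment attached there. If $\pi$ leaves $t_0$
through an exit, then its label is some $C_i$, and we choose this exit. The
folded subfragments have disjoint sets of nodes, so the injections combine. The
claims on $E$ are inherited from the subfragments.\qed
\end{proof}

If $G$ is an automaton, all nodes of a fragment lie on one branch, and there is
at most one exit. So only sets $E$ with $|E|\leq1$ occur, and both lemmas give
bijections of nodes. We recover the usual triple construction.

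\begin{corollary}\label{cor:triple}
For a $\Pd(\St)$ or $\Ct(\St)$ automaton $\Aa$ with $n$ states, $\Aa\dn$ can be
restricted to $O(n^2)$ nonterminals and width~$3$ without losing derivations.
Each derivation of $\Aa$ gives one of $\Aa\dn$ with the same size and the same
number of each letter, and conversely.
\end{corollary}

\section{Shortest Runs for \HOCA{k}{-}, \HOCA{k}{+} and \HOPA{k}}

This section determines how long a witness for control state reachability can
be.

\begin{theorem}\label{thm:runs}
Let $k\geq2$. Put $h=2k-3$ for \HOCA{k}{\circ} and \HOCA{k}{-}, $h=2k-2$ for
\HOCA{k}{+}, and $h=2k-1$ for \HOPA{k}. For each class there is a constant
$\kappa$ such that the following holds for all $n\geq2$.
\begin{enumerate}
\item In an automaton with $n$ states, every reachable state is reachable by a
run of length at most $\exp_h(n^\kappa)$.
\item Some automaton with at most $n^\kappa$ states accepts exactly the word
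$a^{\exp_h(n)}$.
\end{enumerate}
\end{theorem}

\subsection{Upper Bounds}

For $n\geq2$, consider the $\St$ grammars that have a derivation, at most $n$
nonterminals, and width at most $n$. Let $\mu_\St(n)$ be the least number such
that each of them has a derivation of at most this size. The bound for
$\Ct(\one)$ below uses Rackoff's argument \cite{Rackoff}.

\begin{lemma}\label{lem:upper}
We have $\mu_\one(n)\leq n^n$, $\mu_{\Ct(\one)}(n)\leq n^{n^2+n}$ and
$\mu_{\Cz}(n)\leq n^{3n^22^n}$. For every $\St$,
\[
\mu_{\Pd(\St)}(n)\leq n^{\mu_\St(3n2^n)}.
\]
\end{lemma}
\begin{proof}
In each case we bound the height. For $\one$, shortening gives height at most
$n$.

For $\Ct(\one)$, take any derivation and consider a topmost node with counter
value $n$. Its nonterminal has a skeleton derivation of height at most $n$, and
this can be executed from the value $n$. Substitute it at every such node. The
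nodes above the substituted subtrees have values below $n$. Shortening among
these nodes gives total height at most $n^2+n$.

Let $G$ be a $\Pd(\St)$ grammar. Then $G\dn$ has at most $H=3n2^n$ nonterminals
and width at most $n(n+1)\leq H$. It has a derivation by Lemma~\ref{lem:fold},
and hence one of size at most $\mu_\St(H)$. By Lemma~\ref{lem:unfold}(2), the
unfolding of the latter has height at most $\mu_\St(H)$.

Finally, view a $\Cz$ grammar $G$ as a $\Pd(\one)$ grammar with stacks
$\bot1^m$. The context-free grammar $G\dn$ has a derivation of height at most
$H$. By Lemma~\ref{lem:unfold}(3), its unfolding uses only counter values below
$H$. Shortening it gives height at most $nH$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:runs}(1)]
By the last inequality, a bound $\exp_i(n^\kappa)$ for $\mu_\St$ gives a bound
$\exp_{i+2}(n^{\kappa'})$ for $\mu_{\Pd(\St)}$. Thus the towers for $\Pd^j(\one)$
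and $\Pd^j(\Ct(\one))$ have height at most $2j+1$, and the tower for $\Pd^j(\Cz)$
has height at most $2j+2$. Declare the given state final and apply
Corollary~\ref{cor:triple}. We use $j=k-1$ for \HOPA{k} and $j=k-2$ for the
counter classes.\qed
\end{proof}

\subsection{Lower Bounds}

The two exponentials per level have different sources. A new level can store an
exponentially larger control state. It can also traverse a derivation of the
previous level sequentially, so that we can split the computation at every
letter. To iterate this we need uniform families of grammars.

\begin{definition}
A \emph{parametric $\St$ grammar} $\Gg$ is an $\St$ grammar over $\{a\}$ with one
initial nonterminal $A_0$, in which every symbol $(B,f)$ on a right-hand side
carries a \emph{constraint} $\varphi(i,i')$. A constraint is a Boolean
combination of formulas $y=0$, $y=M-1$, $y=z$ and $y=z+1$ with $y,z\in\{i,i'\}$.

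For $M\geq2$, the $\St$ grammar $\Gg[M]$ has the nonterminals $A(i)$ with
$0\leq i<M$, and $A_0(0)$ is initial. Its rules for $A(i)$ arise from those for
$A$ by replacing each $(B,f)$ by any $(B(i'),f)$ such that the constraint
$\varphi(i,i')$ holds.
\end{definition}

We may also impose a constraint on $i$ alone, by adding a child that derives
$\eps$. We say that $\Gg$ has \emph{order $h$} if $\Gg[M]$ generates exactly
$\{a^{\exp_h(M)}\}$ for all $M\geq2$. The second construction in the next lemma
checks bits backwards in time, in the manner of Jan\v{c}ar and Sawa \cite{JS}.

\begin{lemma}\label{lem:base}
There are a parametric $\one$ grammar of order $1$ and a parametric $\Cz$ grammar
of order $2$.
\end{lemma}
\begin{proof}
Rules are present whenever their indices are in range. For $\one$, take
$A(i)\to A(i+1)A(i+1)$ and $A(M-1)\to aa$.

For $\Cz$, let superscripts $+$ and $-$ denote an increment and a decrement, and
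let $\to_0$ require the value $0$. The initial nonterminal is $I$. We omit the
index of $I$ and $D$, which is always $0$. For $\beta\in\{0,1\}$ take
\begin{align*}
&B_0(i)\to_0\eps,\qquad B_\beta(0)\to B_{1-\beta}(0)^-,\\
&B_\beta(i)\to B_{1-\beta}(i)^-\,O(i-1)^-\ \mid\ B_\beta(i)^-\,Q(i-1)^-,\\
&O(0)\to B_1(0),\qquad O(i)\to B_1(i)\,O(i-1),\qquad
 Q(i)\to B_0(i)\mid Q(i-1),\\
&I\to I^+\mid O(M-1)\,D\,D,\qquad D\to_0 a,\qquad
 D\to Q(M-1)^-\,D^-\,D^-.
\end{align*}
Induction on the counter value $x$ shows the following. There is a derivation
from $(B_\beta(i),x)$ iff bit $i$ of $x$ is $\beta$. There is one from $(O(i),x)$
iff bits $0,\dots,i$ of $x$ are all $1$, and one from $(Q(i),x)$ iff they are
not. All these derivations yield $\eps$.

Hence $(D,x)$ has a derivation iff $x\leq2^M-1$, and then it yields $a^{2^x}$.
Together with $O(M-1)$ this forces $x=2^M-1$. The only word generated has length
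$2\cdot2^{2^M-1}=\exp_2(M)$.\qed
\end{proof}

We may use arbitrary label sets in the next construction. The following routine
lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:labels}
A $\Pd_\Gamma(\St)$ automaton with $n$ states is equivalent to a $\Pd(\St)$
automaton with a number of states polynomial in $n$ and $|\Gamma|$. A parametric
$\Pd_\Gamma(\St)$ grammar is equivalent, for all $M$ simultaneously, to a
parametric $\Pd(\St)$ grammar.
\end{lemma}

\begin{lemma}\label{lem:lift}
If there is a parametric $\St$ grammar $\Gg$ of order $h$, then there is a
parametric $\Pd(\St)$ grammar $\Gg'$ of order $h+2$.
\end{lemma}
\begin{proof}
The grammar $\Gg'[M]$ traverses derivations of $\Gg[2^M]$ depth first. A node
$(A(i),x)$ is represented by a \emph{frame} of $M$ cells that hold $x$. They are
labelled by the binary digits of $i$, with the least significant digit lowest.
Consecutive frames are separated by a cell with a \emph{return label}
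$(\rho,\ell)$, where $\rho$ is a rule of $\Gg$ and $\ell$ is a position in it.
Each constraint $\varphi$ on numbers below $2^M$ is recognised by a finite
automaton $\mathcal D_\varphi$ that reads the digits of $i$ and $i'$ in parallel
and does not depend on $M$.

We describe $\Gg'$ as a nondeterministic program. Its finite control is the
nonterminal, and it uses the index to count to $M$. A rule with two nonterminals
starts two independent processes on the same storage.

The \emph{main process} pushes the frame for $i=0$ and calls $A_0$. A call of $A$
chooses a rule $\rho$ for $A$ whose condition holds in the top cell, and handles
its right-hand side from left to right.
\begin{enumerate}
\item At a letter $a$, split into two main processes. Both continue with the next
symbol.
\item At a symbol $(B,f)$ in position $\ell$ with constraint $\varphi$, execute
$\push_{(\rho,\ell),f}$. Then do the following for $j=0,\dots,M-1$. Guess two
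digits $\beta_j,\beta'_j$ and feed them to $\mathcal D_\varphi$. Start a
\emph{checker} that pops $M$ cells, derives $\eps$ if the top label is then
$\beta_j$, and is stuck otherwise. Execute $\push_{\beta'_j,\id}$. After the loop,
call $B$ if $\mathcal D_\varphi$ accepts, and be stuck otherwise.
\item After the last symbol, pop the frame. If the top label is now $\bot$,
derive $a$ and stop. If it is $(\rho',\ell)$, pop it and resume $\rho'$ after
position $\ell$.
\end{enumerate}
The index holds $j$ during the loop, and each checker resets its own copy to
count its pops. So the program is a parametric grammar.

When the checker for $j$ starts, the cells above digit $j$ of the caller are
$M-1-j$ old digits, the return cell, and $j$ new digits. These are $M$ cells.
Thus all checkers succeed iff the $\beta_j$ are the digits of the caller's index
$i$. In that case the new frame can hold exactly those $i'$ that satisfy
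$\varphi(i,i')$.

In a derivation of $\Gg'[M]$ all checkers succeed. Follow the main process,
choosing one of the two successors at each split. Every such path traverses a
complete derivation of $\Gg[2^M]$, so it splits exactly $m=\exp_h(2^M)$ times.
The main processes therefore form a complete binary tree of depth $m$, and the
word generated has length $2^m=\exp_{h+2}(M)$. A derivation exists, since all
processes can traverse the same derivation of $\Gg[2^M]$. Finally apply
Lemma~\ref{lem:labels}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:runs}(2)]
Lemmas~\ref{lem:base} and~\ref{lem:lift} give parametric grammars of order $2j+1$
over $\Pd^j(\one)$ and of order $2j+2$ over $\Pd^j(\Cz)$, for all $j\geq0$. For a
fixed parametric $\St$ grammar $\Gg$, the grammar $\Gg[n]$ has polynomially many
rules and bounded width.

A $\Pd_\Gamma(\St)$ automaton accepts its language by a depth-first traversal. It
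keeps the current rule and position in its state and reads the letters that it
meets. At $(B,f)$ it pushes the rule and position as a label, applying $f$, and
chooses an applicable rule for $B$. At the end of a rule it accepts if the top
label is $\bot$, and otherwise pops and resumes. By Lemma~\ref{lem:labels} we get
a $\Pd(\St)$ automaton with polynomially many states.

This proves the claim for \HOPA{k}, even for $k=1$, and for \HOCA{k}{+}. For the
other two classes apply Lemma~\ref{lem:incl} to the automata of level $k-1$.\qed
\end{proof}

\section{Growth Rates for \HOPA{k} and \HOCA{k}{\circ}}

Fix two letters $a$ and $b$. A grammar or automaton is \emph{tame} if, for every
$n$, the number $|t|_b$ is bounded over its derivations $t$ with $|t|_a\leq n$.
We first prove the following bound. We then show that a plain automaton can come
close to it only by passing through configurations in which its storage imposes
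no constraint for many steps.

\begin{theorem}\label{thm:growth}
For every tame \HOPA{k} with $k\geq1$ there is a constant $\kappa$ such that
every accepted word $w$ satisfies
$|w|_b\leq\exp_{k-1}(\kappa(|w|_a+1))$.
\end{theorem}

\subsection{Forks and Spines}

A node is a \emph{$\sigma$-fork} if at least two of its children are, or have
below them, a letter $\sigma$. Let $d\geq2$ bound the width. If every branch of
$t$ has at most $D$ many $\sigma$-forks, then
\begin{equation}\label{eq:forks}
\text{the number of $\sigma$-forks of $t$}\ \leq\ |t|_\sigma\ \leq\ d^D.
\end{equation}

We may assume that grammars are \emph{typed}. For this, replace each nonterminal
by four copies, one for each \emph{type} $\tau\subseteq\{a,b\}$. Keep the rules in
which the type on the left is the union of the types and the letters $a,b$ on the
right. The derivations of the two grammars correspond bijectively. In a typed
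grammar, the type of a node says which of $a,b$ occur below it, so being an
$a$-fork or a $b$-fork depends only on the rule.

Let $G$ be typed and $W\subseteq N$. The grammar $G_W$ has nonterminals $A$ and
$\hat A$ for $A\in N$. Its initial nonterminals are the $\hat A$ with $A$
initial. For a rule $A\to_\theta\alpha$ of $G$, obtain $\alpha'$ by deleting all
letters and then adding one $a$ if the rule is an $a$-fork. Then $G_W$ has
\begin{itemize}
\item the rule $A\to_\theta\alpha'$, and
\item all rules $\hat A\to_\theta\alpha''$, where $\alpha''$ arises from
$\alpha'$ by putting a hat on at most one nonterminal, and by adding one $b$ if
the rule is a $b$-fork and $A\in W$.
\end{itemize}
A derivation of $G_W$ thus amounts to a derivation of $G$ together with a path
from the root, its \emph{spine}. The letters $a$ count all $a$-forks. The letters
$b$ count the $b$-forks on the spine whose nonterminal is in $W$.

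\begin{lemma}\label{lem:spine}
Let $G$ be a tame typed $\Pd_\Gamma(\St)$ grammar and $W\subseteq N$. Then the
$\St$ grammar $(G_W)\dn$ is tame. If a derivation $t$ of $G$ has a branch with
$m$ many $b$-forks labelled in $W$, then $(G_W)\dn$ has a derivation $s$ with
$|s|_a\leq|t|_a$ and $|s|_b\geq m$.
\end{lemma}
\begin{proof}
For the second claim, make the given branch the spine, and apply
Lemma~\ref{lem:fold} to a branch that contains the spine. All nodes that produce
a $b$ are retained. By injectivity and \eqref{eq:forks}, at most $|t|_a$ nodes of
$s$ produce an $a$.

For the first claim, let $s$ be a derivation of $(G_W)\dn$ with $|s|_a\leq n$,
and let $t$ be the derivation of $G$ that underlies $U(s)$. The $a$-forks of $t$
are copies of nodes of $s$ that produce an $a$. By Lemma~\ref{lem:unfold}(2), each
branch has at most $n$ of them, so $|t|_a\leq d^n$. Each node of $s$ that
produces a $b$ has a copy, and this copy is a $b$-fork of $t$. Hence
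$|s|_b\leq|t|_b$, which is bounded in terms of $n$ because $G$ is tame.\qed
\end{proof}

\begin{proposition}\label{prop:growth}
For every tame $\Pd^j(\one)$ grammar there is a constant $\kappa$ such that each
derivation $t$ satisfies $|t|_b\leq\exp_j(\kappa(|t|_a+1))$. If $j\geq1$, each
branch of $t$ has at most $\exp_{j-1}(\kappa(|t|_a+1))$ many $b$-forks.
\end{proposition}
\begin{proof}
Let $j=0$. By Parikh's theorem \cite{Parikh}, the pairs $(|t|_a,|t|_b)$ form a
finite union of sets $u+\mathbb Nv_1+\dots+\mathbb Nv_m$ with
$u,v_i\in\mathbb N^2$. Tameness excludes periods $v_i=(0,y)$ with $y>0$, and the
linear bound follows.

For $j\geq1$, apply Lemma~\ref{lem:spine} with $W=N$. The induction hypothesis
for $(G_N)\dn$ bounds the number of $b$-forks on a branch. Then
\eqref{eq:forks} bounds $|t|_b$.\qed
\end{proof}

Theorem~\ref{thm:growth} follows by Corollary~\ref{cor:triple}. The same
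reduction shows that Theorem~\ref{thm:runs}(2) also gives the right tower height
for the longest word of a finite \HOPA{k} language.

\begin{corollary}\label{cor:finite}
If a \HOPA{k} with $n\geq2$ states accepts a finite language, then all accepted
words have length at most $\exp_{2k-1}(n^\kappa)$, where $\kappa$ depends only on
$k$.
\end{corollary}
\begin{proof}
Rename all letters to $b$. Consider the $\Pd^j(\one)$ grammars with at most $n$
nonterminals and width at most $n$ whose language is a finite subset of $b^*$.
Let $\lambda_j(n)$ be the supremum of the lengths of their words. For $j=0$, two
$b$-forks on a branch cannot share a nonterminal, since the part between them
could be repeated. So $\lambda_0(n)\leq n^n$.

For $j\geq1$ there are no $a$-forks, so by Lemma~\ref{lem:spine} the language of
$(G_N)\dn$ is again a finite subset of $b^*$. The same lemma and \eqref{eq:forks}
give $\lambda_j(n)\leq n^{\lambda_{j-1}(2^{O(n)})}$. Now use
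Corollary~\ref{cor:triple} with $j=k-1$.\qed
\end{proof}

\subsection{Rich Configurations and Bushes}

\begin{definition}
The configuration of $\one$ is \emph{$r$-rich} for every $r$. A configuration of
$\Ct^{j+1}(\one)$ is \emph{$r$-rich} if it has at least $r+1$ cells and its top
$r+1$ cells hold $r$-rich configurations.
\end{definition}

So a counter is $r$-rich iff its value is at least $r$. By induction on $j$, an
$r$-rich configuration with $r\geq1$ is $(r-1)$-rich, every operation is defined
on it, and the result is $(r-1)$-rich. Hence \emph{every} sequence of at most $r$
operations can be executed on it.

The \emph{rank} of a tree that contains a $b$ is its Strahler number with respect
to these letters. A letter $b$ has rank $0$. At a node, let $r$ be the largest
rank of a child containing $b$. The rank of the node is $r+1$ if at least two
children have rank $r$, and it is $r$ otherwise.

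Suppose that the width is at most $d$ and that each branch has at most $D\geq1$
many $b$-forks. Then
\begin{equation}\label{eq:rank}
\text{a tree of rank at most $r$ contains at most $(dD)^r$ letters $b$.}
\end{equation}
Indeed, in a tree of rank $r\geq1$ the nodes of rank $r$ form a path. Its
children of smaller rank that contain $b$ all hang from $b$-forks, so there are
at most $dD$ of them, and induction applies.

\begin{definition}
An \emph{$r$-bush} in a derivation of a $\Ct^j(\one)$ grammar is the full subtree
at some node, provided that it contains no $a$, has rank at least $r$, and all
its nodes carry $r$-rich configurations.
\end{definition}

Call a grammar \emph{spinal} if some of its nonterminals can be declared hatted
in such a way that each right-hand side contains at most one hatted nonterminal,
and the rules for unhatted nonterminals contain neither a hatted nonterminal nor
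a $b$. Every $G_W$ is spinal. So is every automaton, with all states hatted.

\begin{lemma}\label{lem:bush}
Let $G$ be a spinal $\Ct^{j+1}(\one)$ grammar and $r\geq1$. If a derivation $s$
of $G\dn$ contains an $(r+1)$-bush, then some node of $U(s)$ carries an $r$-rich
configuration and applies a rule that contains $b$.
\end{lemma}
\begin{proof}
Call $[A,\gamma,E]$ hatted if $A$ is. A fragment has at most one hatted exit, and
it has none if its root is unhatted. By Lemma~\ref{lem:unfold}, the sets $E$ in
$s$ are sets of exit labels of fragments. So a hatted upper child has at most one
hatted continuation, and an unhatted one has none. It follows that unhatted nodes
of $s$ have no $b$ below them. It also follows that, if a node has two hatted
children, one of them is an upper child.

A subtree of rank at least $i+1\geq2$ contains a node with two children of rank
at least $i$. These children are not letters and they contain $b$, so they are
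hatted, and one of them is an upper child. Apply this for $i=r,\dots,1$. We get a
path inside the bush that moves to an upper child at least $r$ times. Extend it
to a node $v$ whose rule contains $b$.

By Lemma~\ref{lem:unfold}(3), the top $r+1$ cells at a copy of $v$ hold
configurations of nodes of the bush. These are $r$-rich, and hence so is the
stack.\qed
\end{proof}

Without large bushes, the bound of Proposition~\ref{prop:growth} drops by one
exponential.

\begin{proposition}\label{prop:nobush}
Let $j\geq1$ and let $G$ be a tame $\Ct^j(\one)$ grammar. Suppose that for some
$r\geq1$ no derivation of $G$ contains an $r$-bush. Then there is a constant
$\kappa$ such that each derivation $t$ satisfies
$|t|_b\leq\exp_{j-1}((|t|_a+2)^\kappa)$.
\end{proposition}
\begin{proof}
We use induction on $j$. Assume that $G$ is typed and has width at most $d\geq2$.
Let $W$ be the set of nonterminals of type $\{b\}$ that have skeleton derivations
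of arbitrarily large rank. Let $r_0$ bound the ranks of the skeleton derivations
from all other nonterminals of type $\{b\}$.

For each $A\in W$ fix a skeleton derivation of rank at least $r$. Let $H$ bound
their heights, and put $R=r+H$. Executed from an $R$-rich configuration, each of
them is an $r$-bush. We could substitute it at any node with nonterminal $A$ and
such a configuration. Therefore
\begin{equation}\label{eq:poor}
\text{no derivation of $G$ has a node $(A,x)$ with $A\in W$ and $x$ $R$-rich.}
\end{equation}

Now fix a derivation $t$ and put $n=|t|_a$. Since $G$ can be viewed as a
$\Pd^j(\one)$ grammar, Proposition~\ref{prop:growth} shows that each branch has
at most $D=\exp_{j-1}(\kappa(n+1))$ many $b$-forks. Let $D_W$ be the maximal
number of $b$-forks labelled in $W$ on a branch. We claim that
\begin{equation}\label{eq:count}
|t|_b\leq\bigl(nd(D+1)+1\bigr)\cdot d^{D_W}\cdot(dD)^{r_0}.
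\end{equation}

The first factor bounds the number of maximal subtrees that contain $b$ but no
$a$, where single letters count as subtrees. If $n=0$, there is at most one.
Otherwise each of them hangs from one of the $n$ branches that end in an $a$. Its
parent is a $b$-fork or is the last node on that branch with a $b$ below it. So
each of these branches contributes at most $d(D+1)$ subtrees.

Inside one such subtree, consider the maximal subtrees that contain $b$ and whose
root is not labelled in $W$. The paths to their roots diverge only at $b$-forks
labelled in $W$, so there are at most $d^{D_W}$ of them. Each has rank at most
$r_0$. Now \eqref{eq:rank} gives \eqref{eq:count}.

It remains to bound $D_W$. Let $j=1$. By \eqref{eq:poor}, nodes labelled in $W$
have counter values below $R$. If $D_W>|W|R$, two such $b$-forks on one branch
carry the same pair $(A,x)$. The part of the tree between them contains a $b$ and
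no $a$. Repeating it contradicts tameness. So $D_W\leq|W|R$, and
\eqref{eq:count} is polynomial in $n$.

Let $j\geq2$. By Lemma~\ref{lem:spine}, $(G_W)\dn$ is a tame $\Ct^{j-1}(\one)$
grammar. In $G_W$ only the rules for $\hat A$ with $A\in W$ contain $b$. So
Lemma~\ref{lem:bush} and \eqref{eq:poor} show that no derivation of $(G_W)\dn$
contains an $(R+1)$-bush. The induction hypothesis and Lemma~\ref{lem:spine} give
$D_W\leq\exp_{j-2}((n+2)^\kappa)$. Each factor of \eqref{eq:count}, and hence
their product, is then at most $\exp_{j-1}$ of a polynomial in $n$.\qed
\end{proof}

\section{Back to Languages: The Strict Hierarchy}

We now combine the two kinds of bounds.

\begin{theorem}\label{thm:main}
For every $k\geq2$,
\begin{multline*}
L(\HOPA{(k-1)})\subsetneq L(\HOCA{k}{\circ})\subsetneq L(\HOCA{k}{-})\\
\subsetneq L(\HOCA{k}{+})\subsetneq L(\HOPA{k}).
\end{multline*}
Each of the four separations is witnessed by the language of a deterministic
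automaton with one state and no $\eps$-transitions.
\end{theorem}

The witnesses are Engelfriet's languages of valid storage sequences
\cite{Engelfriet,HK}. The alphabet of $\VAL(\St)$ consists of the operations of
$\St$ and the pairs of a test and an outcome. A word belongs to $\VAL(\St)$ if it
can be executed from $x_0$, with every operation defined and every outcome
correct. A deterministic $\St$ automaton with one state and no
$\eps$-transitions accepts this language.

\begin{lemma}\label{lem:val}
If some $\St_1$ automaton $\mathcal B$ accepts $\VAL(\St_2)$, then every $\St_2$
automaton $\Aa$ with $n$ states is equivalent to an $\St_1$ automaton with $O(n)$
states.
\end{lemma}
\begin{proof}
The new automaton guesses a run of $\Aa$. For a transition
$(p,\sigma,\theta,f,q)$ it reads $\sigma$ and chooses outcomes of all tests that
satisfy $\theta$. Using $\eps$-transitions, it then simulates $\mathcal B$ on
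these outcomes followed by $f$. Its state holds a state of $\Aa$, a state of
$\mathcal B$, and a word of bounded length that $\mathcal B$ has yet to read. It
accepts if both states are final and that word is empty.\qed
\end{proof}

For the first two steps we also have explicit separating languages. Put
$e_0(n)=n$ and $e_{j+1}(n)=2^{e_j(n)}-1$. By induction, $e_j(n+1)>\exp_j(n)$ for
$n\geq1$. Let
\[
U_k=\{a^nb^m\mid m\leq e_{k-1}(n)\},\qquad
V_k=\{a^nb^mc^n\mid m\leq e_{k-1}(n)\}.
\]

\begin{lemma}\label{lem:UV}
For $k\geq2$ we have $U_k\in L(\HOCA{k}{\circ})$ and $V_k\in L(\HOCA{k}{-})$.
\end{lemma}
\begin{proof}
The \emph{weight} $\omega(x)$ of a counter is its value. The weight of a stack
with cells $x_1,\dots,x_m$ is $\sum_i2^{\omega(x_i)}-1$. A \emph{tick} of level
$1$ is a decrement. A tick of level $j+1$ consists of any number of rounds
followed by one $\pop$. A round applies a tick of level $j$ to the top cell and
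then executes $\push_{\bot,\id}$. The ticks of each level form a regular set of
sequences of operations.

We claim that each executable tick lowers the weight by at least $1$, and that on
a configuration of positive weight some tick lowers it by exactly $1$. This is
clear at level $1$. At level $j+1$, a round replaces a cell of weight $y$ by two
cells of weight at most $y-1$. So it does not raise the weight, and the final
$\pop$ lowers it. For the second part, use rounds that lower the weight of the
top cell by exactly $1$, until that weight is $0$. They preserve the total
weight. As the total is positive, the top cell is not the only cell, and popping
it lowers the total by $1$.

For $U_k$, increment the innermost counter for each $a$. This gives weight
$e_{k-1}(n)$. Then read one $b$ for each completed tick of level $k$.

For $V_k$ we use labels on level $k$. For each $a$, push a cell labelled $1$ and
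increment its innermost counter. Then push a cell labelled $0$. Run ticks as
before, but label the new cells of level $k$ by $0$, and check after each tick
that the top label is still $0$. Finally pop all cells labelled $0$, pop one cell
labelled $1$ for each $c$, and accept on the label $\bot$.\qed
\end{proof}

\begin{proposition}\label{prop:plain}
For $k\geq2$, no \HOCA{k}{\circ} accepts $V_k$.
\end{proposition}
\begin{proof}
Suppose that a \HOCA{k}{\circ} $\Aa$ with $r$ states accepts $V_k$. Let $\Aa_1$
be its product with a finite automaton that demands at least $r$ letters $a$. By
Corollary~\ref{cor:triple}, $\Aa_1\dn$ is a tame $\Ct^{k-1}(\one)$ grammar. For
every $n\geq r$ it has a derivation with $n$ letters $a$ and $e_{k-1}(n)$ letters
$b$. Since $e_{k-1}(n)$ outgrows $\exp_{k-2}$ of every polynomial,
Proposition~\ref{prop:nobush} shows that some derivation contains an
$(r+1)$-bush.

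By Lemma~\ref{lem:bush}, $\Aa$ has an accepting run on a word $a^nb^mc^n$ with
$n\geq r$ that reads a $b$ from a configuration $(q,x)$ with $x$ $r$-rich. Before
this step it has read $a^nb^i$ for some $i$.

The transition graph of $\Aa$ has a path from $q$ to $q_f$, and hence one with
fewer than $r$ transitions. This path can be executed from $x$, because $x$ is
$r$-rich and all tests are constant. So $\Aa$ accepts a word $a^nb^iw$ with
$|w|<r$. This word has at least $r$ letters $a$ and fewer than $r$ letters $c$, a
contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The inclusions hold by definition and by Lemma~\ref{lem:incl}. An automaton for
$U_k$ is tame, so Theorem~\ref{thm:growth} gives $U_k\notin L(\HOPA{(k-1)})$.
With Lemma~\ref{lem:UV}, the first inclusion is strict. The second is strict by
Lemma~\ref{lem:UV} and Proposition~\ref{prop:plain}.

For the third and the fourth inclusion, let $\St_1$ and $\St_2$ be the storage
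types of the smaller and the larger class. Their heights in
Theorem~\ref{thm:runs} are $h$ and $h+1$ for some $h$. Suppose that an $\St_1$
automaton accepts $\VAL(\St_2)$. By Theorem~\ref{thm:runs}(2) and
Lemma~\ref{lem:val}, there are $\St_1$ automata with polynomially many states in
$n$ that accept exactly $a^{\exp_{h+1}(n)}$. Theorem~\ref{thm:runs}(1) then gives
$\exp_{h+1}(n)\leq\exp_h(n^\kappa)$ for a constant $\kappa$ and all $n\geq2$,
which is false.

Finally, by Lemma~\ref{lem:val}, the language $\VAL$ of the larger class is a
witness for each of the four strict inclusions.\qed
\end{proof}

\section{Future Work}

Between \HOCA{k}{\circ} and \HOCA{k}{-} lie the storage types
$\Pd^{k-i}(\Ct^i(\one))$ with $1<i<k$, in which only the outer levels have
labels. Our automaton for $V_k$ uses labels only on level $k$, so all of them are
stronger than plain automata. We do not know whether they differ from one
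another. We also do not know whether the last separation of
Theorem~\ref{thm:main} has a witness over a one-letter alphabet.

By Theorem~\ref{thm:runs}(2), a finite automaton for the subword closure of a
\HOPA{k} of polynomial size may need $\exp_{2k-1}(n)$ states. This height is
optimal for $k=2$ \cite{MMZ}. It would be interesting to know whether it is
optimal for all $k$.

\appendix
\section{Simulations between Storages}\label{app}

We use the nondeterministic simulations of \cite[Appendix~F]{HK}. Regard each
outcome of a test as a partial identity map. Write $\St\preceq\St'$ if there is a
map $\psi$ from $\St$-configurations to $\St'$-configurations with two
properties.
\begin{itemize}
\item A fixed sequence of operations produces $\psi(x_0)$ from the initial
configuration of $\St'$.
\item For each operation or test outcome $f$ of $\St$ there is an $\St'$
automaton without input that, started on $\psi(x)$, can reach its final state
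with storage $y$ iff $f(x)$ is defined and $y=\psi(f(x))$.
\end{itemize}
Substituting these automata turns an $\St$ automaton with $n$ states into an
equivalent $\St'$ automaton with $O(n)$ states. As in Lemma~\ref{lem:val}, we need
only remember the target state and a bounded list of pending tasks.

The relation $\preceq$ is transitive. It is also preserved by the operators $\Pd$
and $\Ct$. For this, apply $\psi$ to each cell, run the given automata on the top
cell, and split $\push_{\delta,f}$ into $\push_{\delta,\id}$ and $\stay_f$.

\begin{proof}[of Lemma~\ref{lem:incl}]
Encoding $m$ by $\bot1^m$ shows $\Cz\preceq\Pd(\one)$, which gives the second
claim.

Next we show $\Pd(\one)\preceq\Ct^2(\one)$. Identify $\bot$ with $2$, and encode a
symbol $\gamma$ by a block of three counters with the values
$\gamma,\,2-\gamma,\,0$. A block can be written starting from a counter with
value $0$. So we can initialise the storage and simulate a push. A pop is
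simulated by three pops, of which the last fails iff there is only one block.

To verify that the top symbol is $\gamma$, pop, decrement $2-\gamma$ times, pop,
and decrement $\gamma$ times. On a block for $\gamma'$ this succeeds iff
$2-\gamma'\geq2-\gamma$ and $\gamma'\geq\gamma$, that is, iff $\gamma'=\gamma$. It
leaves the value $0$, and we rewrite the block. For a negative outcome, guess
another symbol and verify it.

Now let $\St=\Ct^i(\Pd(\one))$. Then $\Pd(\St)\preceq\Ct(\St)$: represent a cell
$(\gamma,x)$ by $x$ with $\gamma$ pushed onto its topmost pushdown of level $1$.
To test or change $x$, move $\gamma$ into the state and put it back afterwards.
For $\push_{\delta,f}$, copy the cell, remove $\gamma$, apply $f$, and put
$\delta$ in its place. By induction,
\[
\Pd^{k-1}(\one)\preceq\Ct^{k-2}(\Pd(\one))\preceq\Ct^k(\one),
\]
which gives the first claim.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:labels}]
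Fix binary codes of equal length $O(\log|\Gamma|)$ for the labels, and keep the
top label in the state. For $\push_{\delta,f}$, first push the code of the
current label on extra cells, using $\id$. Then push one cell applying $f$, and
remember $\delta$. For $\pop$, remove the top cell, then read and remove the code
below it. This exposes the correct $\St$-configuration and restores its label.
Tests of $\St$ and operations $\stay_f$ are unchanged. The number of states stays
polynomial.

In a parametric grammar, keep the top label in the nonterminal. Implement each
operation by a chain of rules with a single nonterminal on the right. The first
step of the chain carries the original constraint, and the others carry
$i'=i$.\qed
\end{proof}

\end{document}
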